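\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\newcommand{\kk}{{\bf k}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Alg}{{\rm Alg}_{0,1}(\OO,s)}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}
\title{Graded algebras and $s$-Koszul algebras via $s$-triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marcos and Volkov proved that $s$-homogeneous algebras are equivalent to $s$-homogeneous triples. We extend their equivalence to algebras with relations in degrees congruent to $0$ or $1$ modulo $s$, and show that it extends no further. We then prove that the triple of an $s$-Koszul algebra is Tor-independent. For $s\ge3$ it follows that a connected $s$-Koszul algebra is determined by its Veronese ring and Veronese bimodule alone. We also show that its $s$-homogeneous dual is $s$-Koszul only if the algebra is free or truncated. Finally, if such an algebra has $n$ generators and is not truncated, then its $s$-th component has dimension at least $(s-1)n^s/(n^2+2n+s-1)$. This bound is asymptotically sharp and implies a conjecture of Berger.
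\end{abstract}

\section{Introduction}

We study graded algebras $\Lambda=T(U)/I$ generated in degree one. Such an algebra is $s$-homogeneous if $I$ is generated by a subspace $R\subset U^{\ot s}$, and then it has the $s$-homogeneous dual $\Lambda^!=T(U^*)/(R^\perp)$.

The Koszul property was carried over to $s$-homogeneous algebras by Berger \cite{B} and, for quivers, by Green, Marcos, Mart\'inez-Villa and Zhang \cite{GMMZ}. Marcos and Volkov \cite{MV} attached to $\Lambda$ the triple $\FF(\Lambda)=(B,L,\psi)$, where $B=\bigoplus_k\Lambda_{ks}$, $L=\bigoplus_k\Lambda_{ks+1}$, and $\psi$ multiplies $s$ elements of $L$. Their main theorem \cite[Theorem 5.1]{MV} says that $\FF$ is an equivalence from $s$-homogeneous algebras to a category of triples defined by four axioms and by conditions on the presentations of $B$ and $L$. They deduced that the pair $(B,L)$ determines $\Lambda$ if $B_{>0}$ has no bimodule summand concentrated in its lowest degree.

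Their applications concern connected algebras and $s\ge3$. They showed that $\kk[x]$ is the only $s$-Koszul algebra with $\dim\Lambda_s=1$, and in the sequel \cite{MV2} that there is none with $\dim\Lambda_s=2$. In other words, apart from $\kk[x]/(x^s)$, an algebra with one or two relations never has an $s$-Koszul dual. These proofs go through a classification of the possible pairs. We will treat any number of relations without a classification.

We begin with the equivalence itself. If only the first two axioms are kept, then the triples correspond to all algebras whose minimal relations have degrees congruent to $0$ or $1$ modulo $s$, and this class cannot be enlarged (Theorem \ref{equiv}). The same congruence holds in every homological degree exactly when the triple is Tor-independent (Theorem \ref{tor}). As a result, for connected $s$-Koszul algebras with $s\ge3$ the third component of the triple can always be omitted. In particular, the pair $(B,L)$ decides whether $\Lambda$ is $s$-Koszul (Theorem \ref{pair} and Corollary \ref{pairK}).

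Next we compare the Poincar\'e series of the triples of $\Lambda$ and $\Lambda^!$. We prove that, for connected $\Lambda$ and $s\ge3$, both algebras are $s$-Koszul only if $R=0$ or $R=U^{\ot s}$ (Theorem \ref{dual}). Thus the duality of quadratic Koszul algebras has no nontrivial connected instance in higher degrees.

In the last part we show that a connected $s$-Koszul algebra with $s\ge3$, $n$ generators and $\Lambda_s\ne0$ satisfies
$$(s-1)\dim R\le n(n+2)\dim\Lambda_s$$
(Theorem \ref{bound}). This determines the least possible $\dim\Lambda_s$ within a factor $3$ for all $n\ge2$ and $s\ge3$, and asymptotically when one parameter is fixed and the other grows. Berger conjectured in \cite[Remark 4.5]{B2} that, for large $s$, no monomial $s$-Koszul algebra has $n^s/2<\dim R<n^s$. We obtain this for $s\ge(n+1)^2$ and for arbitrary relations. The threshold has the correct order in $n$. We do not determine the exact maximum of $\dim R$.

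\section{Graded algebras and $s$-triples}

Throughout, $\kk$ is an arbitrary field, $\OO$ is a finite product of copies of $\kk$, $\ot$ means $\ot_\OO$, and $s\ge2$. Congruences are taken modulo $s$. Modules are right modules unless we say otherwise. An {\it $\OO$-algebra} is a nonnegatively graded algebra with finite dimensional components and zero component $\OO$. Morphisms preserve the grading and fix $\OO$. An $\OO$-algebra $\Lambda$ is {\it standard} if it is generated over $\OO$ by $U=\Lambda_1$. In this case we write $\Lambda=T(U)/I$, omit the sign $\ot$ between subspaces of $T(U)$, and set
$$J_N(m)=\sum_{a+c=N-m}U^aI_mU^c\subset I_N\qquad(m\le N).$$
These spaces increase with $m$. The algebra has a {\it minimal relation} of degree $N$ if $I_N\ne J_N(N-1)$. We denote by $\Alg$ the category of standard algebras whose minimal relations all have degrees $\equiv0$ or $1$.

The grading inherited from $\Lambda$ will be called the {\it weight}. If $X$ is graded by weight, then $X^{[j]}$ is the sum of its components of weights $\equiv j$. We put $B=\Lambda^{[0]}$ and $L=\Lambda^{[1]}$. For $0\le j<s$, the {\it degree} $k$ component of the $B$-bimodule $\Lambda^{[j]}$ is $\Lambda_{ks+j}$. If $M$ is a bimodule over an algebra $A$, then $M^j$ denotes its $j$-th tensor power over $A$, with $M^0=A$.

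\begin{Def}
An {\it $s$-triple} $(A,M,\vp)$ consists of an $\OO$-algebra $A$, a graded $A$-bimodule $M$ generated by its finite dimensional component $M_0$, and a graded bimodule map $\vp:M^s\to A(1)$ such that
\begin{enumerate}
\item[(T1)] the image of $\vp$ is $A_{>0}(1)$;
\item[(T2)] $1_M\ot_A\vp=\vp\ot_A1_M$.
\end{enumerate}
A {\it morphism} to $(A',M',\vp')$ consists of a morphism $f:A\to A'$ and a graded $A$-bimodule map $g:M\to M'$ with $f\vp=\vp'g^{\ot s}$.
\end{Def}

An {\it $s$-homogeneous triple} in the sense of \cite[Definition 4.1]{MV} is an $s$-triple in which $A$ is quadratic, $M$ is linearly presented on each side, and
\begin{enumerate}
\item[(T3)] $\Ker(1_M\ot_A\vp)=\Ker\vp\ot_AM+M\ot_A\Ker\vp$;
\item[(T4)] $\Ker(\vp\ot_A\vp)=\sum_{i=0}^sM^i\ot_A\Ker\vp\ot_AM^{s-i}$.
\end{enumerate}
The summands here stand for their images in $M^{s+1}$ and $M^{2s}$. Every standard algebra gives an $s$-triple $\FF(\Lambda)=(B,L,\psi)$, where $\psi$ is the multiplication.

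\begin{lemma}\label{pres}
Let $\Lambda$ be standard, $N\ge j\ge1$ and $N\equiv j$. Then the weight $N$ component of $L^j$ is $U^N/J_N(N-j+1)$.
\end{lemma}
\begin{proof}
For $\Lambda=T(U)$ we have $L=U\ot B$, and the assertion is clear. In general, $L^j$ is the $j$-th tensor power of $T(U)^{[1]}/I^{[1]}$ over $T(U)^{[0]}$. By right exactness, its weight $N$ component is the quotient of $U^N$ by the spaces $U^aI_bU^c$ such that $b\equiv1$, $a\equiv i$, $a\ge i$ and $c\ge j-1-i$ for some $0\le i<j$. For a given $i$, one of these spaces is $U^iI_{N-j+1}U^{j-1-i}$. It contains the others, because $I$ is an ideal.
\end{proof}

\begin{theorem}\label{equiv}
The functor $\FF$ is an equivalence from $\Alg$ to the category of all $s$-triples. It is not fully faithful on any strictly larger full subcategory of standard algebras.
\end{theorem}
\begin{proof}
Let $(A,M,\vp)$ be an $s$-triple, and give $(M^j)_k$ the weight $ks+j$. For $m\ge s$, applying $\vp$ to $s$ consecutive factors gives a weight preserving map $M^m\to M^{m-s}$. By (T2), this map does not depend on the chosen factors. Its iterations define a projection
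$$\pi:T_A(M)\longrightarrow\GG(A,M,\vp):=\bigoplus_{j=0}^{s-1}M^j$$
with $\pi(xy)=\pi(\pi(x)y)=\pi(x\pi(y))$. Hence $\Ker\pi$ is an ideal, and $\GG(A,M,\vp)$ is an $\OO$-algebra graded by weight. Every element of weight $N\ge2$ is a sum of products of elements of smaller positive weights. This follows from (T1) if $N\equiv0$, from the generation of $M$ by $M_0$ if $N\equiv1$, and from the definition of $M^j$ otherwise. So the algebra is standard. The construction is functorial, and $\FF\GG$ is isomorphic to the identity.

For a standard $\Lambda$, multiplication gives a natural surjection $\varepsilon_\Lambda:\GG\FF(\Lambda)\to\Lambda$. It is bijective in weights $\equiv0,1$, so $\FF(\varepsilon_\Lambda)$ is an isomorphism. In a weight $N\equiv j$ with $2\le j<s$, Lemma \ref{pres} shows that $\varepsilon_\Lambda$ is bijective if and only if $I_N=J_N(N-j+1)$. This equality excludes minimal relations of degree $N$. Conversely, it holds if there are no minimal relations of degrees $N-j+2,\dots,N$, whose residues are $2,\dots,j$. Thus $\varepsilon_\Lambda$ is an isomorphism if and only if $\Lambda\in\Alg$.

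By construction, $\varepsilon_\Lambda$ is an isomorphism for $\Lambda=\GG(A,M,\vp)$. So $\GG$ takes values in $\Alg$ and is quasi inverse to $\FF$. If $\Lambda\notin\Alg$, then $\FF$ sends the noninvertible morphism $\varepsilon_\Lambda$ to an isomorphism, which a fully faithful functor cannot do.
\end{proof}

\begin{coro}\label{homog}
An algebra $\Lambda\in\Alg$ is $s$-homogeneous if and only if $\FF(\Lambda)$ satisfies {\rm(T3)} and {\rm(T4)}. Every $s$-triple satisfying these two conditions is an $s$-homogeneous triple.
\end{coro}
\begin{proof}
Let $j\ge s$. As in Lemma \ref{pres}, the sum of the images of the modules $L^i\ot_B\Ker\psi\ot_BL^{j-s-i}$ in the weight $N$ component of $L^j$ is the image of $J_N(N-j+s)$. The kernel of the multiplication $L^j\to\Lambda$ in this weight is the image of $I_N$. So (T3) means that $I_N=J_N(N-1)$ for all $N\equiv1$ with $N>s$, and (T4) means that $I_N=J_N(N-s)$ for all $N\equiv0$ with $N>s$. This proves the first assertion.

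If $\Lambda$ is $s$-homogeneous, then $B$ is quadratic, because any $s$ consecutive letters of a word of length $ks\ge2s$ lie in two adjacent blocks of length $s$. Moreover, $I_{ks+1}=UI_{ks}+I_{s+1}U^{(k-1)s}$ for $k\ge1$. So $L$ is linearly presented on the right, and by symmetry on the left.
\end{proof}

Thus Theorem \ref{equiv} restricts to \cite[Theorem 5.1]{MV}.

\section{Tor-independent triples}

The minimal relations of $\Lambda$ are counted by $\Tor_2^\Lambda(\OO,\OO)$. In this section we impose the congruence of Theorem \ref{equiv} on the whole resolution of $\OO$.

\begin{Def}
A standard algebra $\Lambda$ is {\it $s$-sparse} if every $\Tor_i^\Lambda(\OO,\OO)$ is concentrated in weights $\equiv0,1$. An $s$-triple $(A,M,\vp)$ is {\it Tor-independent} if $\Tor_i^A(M^j,M)=0$ for all $i\ge1$ and $1\le j\le s-2$.
\end{Def}

Recall that $\Lambda$ is {\it $s$-Koszul} if, for all $m\ge0$, the spaces $\Tor_{2m}^\Lambda(\OO,\OO)$ and $\Tor_{2m+1}^\Lambda(\OO,\OO)$ are concentrated in the weights $ms$ and $ms+1$ respectively. Such an algebra is $s$-homogeneous and $s$-sparse.

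\begin{theorem}\label{tor}
The functor $\FF$ restricts to an equivalence between $s$-sparse algebras and Tor-independent $s$-triples.
\end{theorem}
\begin{proof}
Let $\Lambda$ be standard. Choose a graded projective resolution $Q\to L$ of the left $B$-module $L$, concentrated in positive weights. For a graded $\Lambda$-module $X$ and a residue $a$, multiplication defines a complex
$$C_a(X):\quad\cdots\to X^{[a]}\ot_BQ_1\to X^{[a]}\ot_BQ_0\to X^{[a+1]}\to0,$$
with $X^{[a+1]}$ in homological degree $0$. The functor $C_a$ is exact. The complex $C_a(\Lambda)$ is acyclic if and only if $\Lambda^{[a]}\ot_BL\to\Lambda^{[a+1]}$ is bijective and $\Tor^B_i(\Lambda^{[a]},L)=0$ for $i\ge1$. This always holds for $a=0$. In view of the proof of Theorem \ref{equiv}, we have to show that $\Lambda$ is $s$-sparse if and only if $C_a(\Lambda)$ is acyclic for $1\le a\le s-2$.

Let $K$ be the minimal projective resolution of $\OO$ over $\Lambda$. Then $K_i=V_i\ot\Lambda$, where $V_i=\Tor_i^\Lambda(\OO,\OO)$ has weights at least $i$ and $V_0=\OO$. For $1\le a\le s-2$ we have $C_a(\OO)=0$, so the total complex of $C_a(K)$ is acyclic. Its columns are
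\begin{equation}\label{col}
C_a(K_i)=\bigoplus_{e\bmod s}V_i^{[e]}\ot C_{a-e}(\Lambda).
\end{equation}

Suppose that $\Lambda$ is $s$-sparse and, by induction, that $C_{a-1}(\Lambda)$ is acyclic. Then only the summand with $e=0$ in \eqref{col} can have homology. Assume that $C_a(\Lambda)$ has nonzero homology, and let $w$ be the least weight in which it does. The columns with $i\ge1$ are acyclic in weight $w$, since $V_i$ has positive weights. So in this weight the total complex has the same homology as the column $C_a(K_0)=C_a(\Lambda)$, a contradiction.

Conversely, suppose that $C_0(\Lambda),\dots,C_{s-2}(\Lambda)$ are acyclic, and fix $1\le a\le s-2$. Now only the summand $V_i^{[a+1]}\ot C_{s-1}(\Lambda)$ of \eqref{col} can have homology. The weight zero part of $C_{s-1}(\Lambda)$ is $\OO$, placed in homological degree $0$. Assume that some $V_i^{[a+1]}$ is nonzero, and let $w$ be the least weight occurring in these spaces. Since $K$ is minimal, the projections $K_i^{[a+1]}\to V_i^{[a+1]}$ define a chain map from the total complex to the complex $(V_i^{[a+1]})_{i\ge0}$ with zero differential. In weight $w$ it is a quasi-isomorphism on each column, and hence a quasi-isomorphism. So $(V_i)_w=0$ for all $i$, a contradiction.
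\end{proof}

\section{Triples and pairs}

From now on $\OO=\kk$, $s\ge3$, and $\Lambda=T(U)/(R)$ is $s$-homogeneous. We put $(B,L,\psi)=\FF(\Lambda)$, $(A,M,\vp)=\FF(\Lambda^!)$, and
$$n=\dim U\ge1,\qquad r=\dim R,\qquad d=\dim\Lambda_s=n^s-r,$$
$$\delta=nd-\dim\Lambda_{s+1}=nr-\dim(RU\cap UR).$$
We call $\Lambda$ {\it trivial} if it is free ($R=0$) or truncated ($R=U^s$). These two algebras are $s$-Koszul and dual to each other. The following observation goes back to \cite{BDW}.

\begin{lemma}\label{triv}
If $E\subset U^m$ and $EU=UE$, then $E=0$ or $E=U^m$. In particular, $\Lambda$ is trivial if $\delta=0$.
\end{lemma}
\begin{proof}
We have $EU^m=U^mE$, and so $EU^m=EU^m\cap U^mE=EE$.
\end{proof}

\begin{theorem}\label{pair}
Suppose that $\Tor_3^B(L,L)=0$, as is the case if $\Lambda$ is $s$-Koszul. Then, under the identification $(L^s)_0=U^s$,
$$R=\{x\in(L^s)_0\mid xB_1=B_1x=0\}.$$
\end{theorem}
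\begin{proof}
The vanishing for $s$-Koszul algebras follows from Theorem \ref{tor}. If $x\in R$ and $y\in(L^s)_0$, then (T2) gives $x\psi(y)=\psi(x)y=0$ and $\psi(y)x=y\psi(x)=0$. This proves one inclusion. For the other it suffices to show that there is no nonzero $z\in B_1$ with $zB_1=B_1z=0$. This is clear for trivial algebras, so let $\delta\ne0$. Then $\dim L_1\ne n\dim B_1$, and $L$ is free on neither side.

Suppose that $z$ exists. We use an argument familiar from commutative algebra (see \cite{ADDNT}). Let $X\ot B\to U\ot B$ be a minimal presentation of the right module $L$, and let $\Omega$ be the kernel of this map. Then $X\ne0$. Minimality and the equality $B_{>0}z=0$ give
$$X\ot\kk z\subset\Omega\subset X\ot B_{>0}.$$
Since $z$ has degree one and $zB_{>0}=0$, the module $\kk z$ is a direct summand of $B_{>0}$. So $X\ot\kk z$ is a direct summand of $\Omega$. Therefore $\Tor_3^B(L,L)=\Tor_1^B(\Omega,L)$ contains a copy of $\Tor_1^B(\kk,L)$. The latter is nonzero, because $L$ is not free on the left. This is a contradiction.
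\end{proof}

\begin{coro}\label{pairK}
Let $\Lambda$ be $s$-Koszul, and let $\Gamma$ be any $s$-homogeneous algebra. Suppose that there are compatible graded isomorphisms $\Lambda^{[0]}\cong\Gamma^{[0]}$ of algebras and $\Lambda^{[1]}\cong\Gamma^{[1]}$ of bimodules. Then the induced map $\Lambda_1\to\Gamma_1$ extends to an isomorphism $\Lambda\cong\Gamma$. In particular, the $s$-Koszulity of a connected $s$-homogeneous algebra depends only on its pair $(B,L)$.
\end{coro}
\begin{proof}
Both the hypothesis and the formula of Theorem \ref{pair} involve only the pair.
\end{proof}

For $s$-Koszul algebras this removes the hypothesis on direct summands from \cite[Corollary 5.5]{MV}. The pair $(A,M)$ of the dual algebra behaves differently. By \cite[Section 8]{MV}, it determines neither $\Lambda$ nor the $s$-Koszulity of $\Lambda$.

\section{Hilbert series and the dual algebra}

In this section we decide when $\Lambda$ and $\Lambda^!$ are both $s$-Koszul. A graded module $X$ over a connected standard algebra $C$ is {\it linear} if $\Tor_i^C(X,\kk)$ is concentrated in degree $i$ for all $i$. If $X$ lives in nonnegative degrees, then it is enough to exclude degrees greater than $i$. We will use the following consequence of the long exact sequence of Tor.
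\begin{itemize}
\item[$(*)$] If $\cdots\to X_1\to X_0\to X\to0$ is exact, then every degree occurring in $\Tor_i^C(X,\kk)$ occurs in $\Tor_{i-l}^C(X_l,\kk)$ for some $0\le l\le i$.
\end{itemize}
The Koszulity of $B$ in the next lemma is a case of Backelin's theorem on Veronese rings \cite{Ba}. The proof adapts the usual argument for Veronese modules of Koszul algebras (see \cite{C}).

\begin{lemma}\label{lin}
If $\Lambda$ is $s$-Koszul, then $B$ is Koszul and the $B$-modules $\Lambda^{[j]}$, $0\le j<s$, are linear.
\end{lemma}
\begin{proof}
Let $K$ be the minimal resolution of $\kk$ over $\Lambda$. For $1\le j<s$ the complex $K^{[j]}$ is exact, and $K_0^{[j]}=\Lambda^{[j]}$. So the modules $X_l=K_{l+1}^{[j]}$ resolve $\Lambda^{[j]}$. Here $X_{2m}$ is a sum of copies of $\Lambda^{[j-1]}(-m)$, and $X_{2m-1}$ is a sum of copies of $\Lambda^{[j]}(-m)$. The shift in $X_l$ is at most $l$. By $(*)$ and induction, first on $j$ and then on $i$, the degrees in $\Tor_i^B(\Lambda^{[j]},\kk)$ are at most $i$.

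Finally, $K^{[0]}$ resolves $\kk$. Its terms $K_{2m}^{[0]}$ and $K_{2m+1}^{[0]}$ are sums of copies of $B(-m)$ and of $\Lambda^{[s-1]}(-m-1)$ respectively. So $\kk$ is linear by $(*)$.
\end{proof}

We write $\HH_X$ for the Hilbert series of $X$. For a finitely generated linear module $X$ over a Koszul algebra $C$, put
$$P^C_X(t)=\sum_it^i\dim\Tor_i^C(X,\kk)=\frac{\HH_X(-t)}{\HH_C(-t)},\qquad P_C=P^C_\kk.$$

\begin{lemma}\label{poin}
In this situation $P^C_X\le(\dim X_0)P_C$ coefficientwise. Moreover, either $P_C$ is a polynomial, or its radius of convergence $\rho$ lies in $(0,1]$ and $P_C(x)\to\infty$ as $x$ increases to $\rho$.
\end{lemma}
\begin{proof}
The space $\Tor_i^C(X_{>0},\kk)$ lives in degrees greater than $i$. Hence $\Tor_i^C(X,\kk)$ embeds in $\Tor_i^C(X/X_{>0},\kk)$, which gives the inequality.

The coefficients $c_i$ of $P_C$ are the dimensions of the components of the quadratic dual of $C$, so $c_{i+j}\le c_ic_j$. If $P_C$ is not a polynomial, then all $c_i\ge1$. By Fekete's lemma, $\rho^{-1}=\inf_{i\ge1}c_i^{1/i}$. Thus $0<\rho\le1$ and $c_i\ge\rho^{-i}$ for all $i$.
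\end{proof}

If $\Lambda$ is $s$-Koszul, then its generalized Koszul complex gives the well known identity (see \cite[Section 7]{MV})
\begin{equation}\label{HS}
\big(\HH_A(t^s)-t\HH_M(t^s)\big)\HH_\Lambda(t)=1.
\end{equation}
Put $h_j=\HH_{\Lambda^{[j]}}$, so that $\HH_\Lambda(t)=\sum_{j=0}^{s-1}t^jh_j(t^s)$, and put $u=\HH_M/\HH_A$. Kabbaj \cite{K} uses the same quotient to study Artin--Schelter regular algebras. Sorting the terms of \eqref{HS} by the residues of their exponents, we get
\begin{equation}\label{hj}
h_j=h_0u^j\quad(0\le j<s),\qquad \HH_Ah_0(1-tu^s)=1.
\end{equation}

\begin{theorem}\label{dual}
For a connected $s$-Koszul algebra $\Lambda$ with $s\ge3$, the following conditions are equivalent:
\begin{enumerate}
\item $\Lambda^!$ is $s$-Koszul;
\item $\Lambda^!$ is $s$-sparse;
\item $\Lambda$ is free or truncated.
\end{enumerate}
\end{theorem}
\begin{proof}
Only ``$2\Rightarrow3$'' needs a proof. Put $P(t)=u(-t)$. By Lemma \ref{lin} and \eqref{hj}, we have $P^B_{\Lambda^{[j]}}=P^j$ for $0\le j<s$, and
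\begin{equation}\label{PP}
P_AP_B=1+tP^s.
\end{equation}
Here $A$ is Koszul and $M$ is a linear $A$-module. This is proved in \cite{GMMZ} for every $s$-Koszul $\Lambda$ (see also \cite[Section 6]{MV}). Under condition 1 it also follows from Lemma \ref{lin}.

By Theorem \ref{tor}, the triple $(A,M,\vp)$ is Tor-independent. Suppose that $M^j$ is linear and $1\le j\le s-2$. Tensoring its linear resolution with $M$, we get a resolution of $M^{j+1}$ whose $l$-th term is a sum of copies of $M(-l)$. So $M^{j+1}$ is linear by $(*)$, and $\HH_{M^{j+1}}=\HH_{M^j}u$. Consequently $P^A_{M^{s-1}}=P^{s-1}$. Lemma \ref{poin} now gives the coefficientwise inequalities
\begin{equation}\label{ineq}
P\le nP_B,\qquad P^{s-1}\le n^{s-1}P_B,\qquad P^{s-1}\le n^{s-1}P_A.
\end{equation}

Let $\rho\in(0,\infty]$ be the smaller of the radii of convergence of $P_A$ and $P_B$. For $0\le x<\rho$ we have $1\le P(x)<\infty$. By \eqref{PP} and \eqref{ineq}, $P(x)^{2s-2}\le n^{2s-2}(1+xP(x)^s)$, and hence
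\begin{equation}\label{growth}
P(x)^{s-2}\le n^{2s-2}(1+x).
\end{equation}
If $\rho$ were finite, then $P$, and with it $P_AP_B$, would be bounded on $[0,\rho)$. This contradicts Lemma \ref{poin}. So $P_A$, $P_B$ and $P$ are polynomials, and \eqref{growth} gives $(s-2)\deg P\le1$.

Suppose that $\Lambda$ is not trivial. Since $P=n+\delta t+\cdots$ and $\delta>0$, we get $s=3$ and $P=n+\delta t$. By \eqref{ineq}, both $P_A$ and $P_B$ have degree at least $2$. Their product $f=1+t(n+\delta t)^3$ has degree $4$, so both are quadratic.

If a real polynomial $1-bt+ct^2$ has nonreal roots, then the coefficients of its inverse are $c^{k/2}\sin((k+1)\theta)/\sin\theta$ for some $0<\theta<\pi$, and some of them are negative. But $1/P_A(-t)$ and $1/P_B(-t)$ are Hilbert series. Hence all roots of $f$ are real. By Rolle's theorem, every multiple root of $f'$ is then a root of $f$. However, $f'=(n+\delta t)^2(n+4\delta t)$ and $f(-n/\delta)=1$, a contradiction.
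\end{proof}

\section{The extra condition and the number of relations}

Inside $U^m$ we write $R_i=U^iRU^{m-s-i}$ and $W_m=\bigcap_{i=0}^{m-s}R_i$, with $W_m=U^m$ for $m<s$. Then $w_m=\dim W_m$ equals $\dim(\Lambda^!)_m$, and $W_{a+b}\subset W_aW_b$. Berger's {\it extra condition} is the equality
$$R_0\cap(R_1+\dots+R_{s-1})=R_0\cap R_1\quad\mbox{in }U^{2s-1}.$$
It holds for all $s$-Koszul algebras \cite{B}. By \cite[Lemma 7.2]{MV}, it is equivalent to \eqref{HS} modulo $t^{2s}$. So it implies $h_j=h_0u^j$ modulo $t^2$, that is,
\begin{equation}\label{linear}
\dim\Lambda_{s+j}=n^{j-1}(nd-j\delta)\qquad(0\le j<s).
\end{equation}
For $j=s-1$ this gives
\begin{equation}\label{upper}
(s-1)\delta\le nd.
\end{equation}
The purpose of the next two lemmas is to bound $\delta$ from below.

\begin{lemma}\label{glue}
If $\Lambda$ satisfies the extra condition and $a,b\ge s$, then
$$w_{a+b+1}\ge w_{a+1}w_b+w_aw_{b+1}-nw_aw_b.$$
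\end{lemma}
\begin{proof}
The extra condition gives $R_i\cap R_j\subset R_{i+1}$ for $0<j-i<s$. By induction, $R_i\cap R_{i+s-1}\subset R_l$ for $i\le l\le i+s-1$. Taking $i=a+1-s$, we see that $W_{a+b+1}=W_{a+1}W_b\cap W_aW_{b+1}$. Both spaces on the right lie in $W_aUW_b$.
\end{proof}

\begin{lemma}\label{gap}
If $\Lambda$ satisfies the extra condition and $R\ne U^s$, then
$$w_{m+1}\le\Big(n-\frac1{n+2}\Big)w_m\qquad\mbox{for all }m\ge s.$$
\end{lemma}
\begin{proof}
Put $w=w_m$, $\alpha=nw_m-w_{m+1}$ and $\beta=nw_{m+1}-w_{m+2}$. We have to show that $w\le(n+2)\alpha$. The space $W_{m+2}$ is the intersection of the subspaces $W_{m+1}U$ and $UW_{m+1}$ of $UW_mU$. Hence $0\le\beta\le n\alpha$. If $\beta=0$, then $W_{m+1}U=UW_{m+1}$. In this case $W_{m+1}=0$ by Lemma \ref{triv}, and we are done. So let $\beta>0$. By Lemma \ref{glue},
\begin{equation}\label{low}
w_{2m+2}\ge w_{m+2}w+w_{m+1}^2-nw_{m+1}w=(nw-\alpha)^2-\beta w.
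\end{equation}

Fix an ordered basis of $U$ and order the words of each length lexicographically. Let $T_l$ be the set of leading words of nonzero elements of $W_l$. Then $|T_l|=w_l$. The inclusions $W_{k+l}\subset W_kW_l$ show that $T=\bigcup_lT_l$ is closed under taking subwords. For letters $x,y$ put
\begin{align*}
\alpha_x&=|\{v\in T_m\mid vx\notin T\}|,&\beta_{xy}&=|\{v\in T_m\mid vx\in T,\ vxy\notin T\}|,\\
\alpha'_y&=|\{v\in T_m\mid yv\notin T\}|,&\beta'_{xy}&=|\{v\in T_m\mid yv\in T,\ xyv\notin T\}|.
\end{align*}
Then $\sum_x\alpha_x=\sum_y\alpha'_y=\alpha$ and $\sum_{x,y}\beta_{xy}=\sum_{x,y}\beta'_{xy}=\beta$. Every word in $T_{2m+2}$ has the form $vxyv'$ with $vxy$ and $xyv'$ in $T_{m+2}$. Therefore
\begin{align*}
w_{2m+2}&\le\sum_{x,y}(w-\alpha_x-\beta_{xy})(w-\alpha'_y-\beta'_{xy})\\
&=n^2w^2-2w(n\alpha+\beta)+\alpha^2+\sum_{x,y}\big(\alpha_x\beta'_{xy}+\beta_{xy}\alpha'_y+\beta_{xy}\beta'_{xy}\big)\\
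&\le(nw-\alpha)^2-2\beta w+2\alpha\beta+\beta^2.
\end{align*}
Comparing this with \eqref{low} and dividing by $\beta$, we obtain $w\le2\alpha+\beta\le(n+2)\alpha$.
\end{proof}

\begin{theorem}\label{bound}
Let $\Lambda$ be a connected $s$-homogeneous algebra with $s\ge3$, $n$ generators, $r$ relations and $\Lambda_s\ne0$. If $\Lambda$ satisfies the extra condition, in particular if it is $s$-Koszul, then $(s-1)r\le n(n+2)\dim\Lambda_s$. Equivalently,
$$\dim\Lambda_s\ge\frac{(s-1)n^s}{n^2+2n+s-1}.$$
Moreover,
$$\frac r{n^s}\le\frac2{s+1}+\Big(1-\frac1{n^2+2n}\Big)^{s+1}.$$
\end{theorem}
\begin{proof}
Lemma \ref{gap} with $m=s$ says that $r\le(n+2)\delta$. Together with \eqref{upper} this proves the first inequality. For the last one we may assume that $r>0$. Lemmas \ref{glue} and \ref{gap} give
$$r(nr-2\delta)\le w_{2s+1}\le r\Big(n-\frac1{n+2}\Big)^{s+1}.$$
Put $q=r/n^s$, divide by $rn^{s+1}$ and use \eqref{upper}. We get
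$$q-\frac{2(1-q)}{s-1}\le\Big(1-\frac1{n^2+2n}\Big)^{s+1},$$
and the assertion follows on solving for $q$.
\end{proof}

\begin{coro}\label{berger}
If $s\ge(n+1)^2$, then a connected $s$-Koszul algebra with $n$ generators is either truncated or has at most $n^s/2$ relations. In particular, the conjecture of \cite[Remark 4.5]{B2} holds for every $n$.
\end{coro}
\begin{proof}
We have $s-1\ge n(n+2)$, so $r\le n^s-r$ if $\Lambda_s\ne0$.
\end{proof}

For large $s$, Lemma \ref{glue} also shows that the failure in Theorem \ref{dual} occurs already at the extra condition.

\begin{prop}\label{both}
If $s\ge9$ and both $\Lambda$ and $\Lambda^!$ satisfy the extra condition, then $\Lambda$ is free or truncated.
\end{prop}
\begin{proof}
Suppose that $\delta>0$. Put $p=d/n^s$, $q=r/n^s$, $\eta=\delta/n^{s+1}$ and $q_j=w_{s+j}/n^{s+j}$. Passing to $\Lambda^!$ interchanges $p$ and $q$ and preserves $\eta$. So \eqref{linear} gives $q_j=q-j\eta$ for $0\le j<s$. Let $a=\lfloor s/2\rfloor$ and $b=s-a$. By Lemma \ref{glue} and the inclusion $W_{3s-1}\subset W_sW_{2s-1}$,
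$$q_aq_b-\eta^2=q_aq_{b-1}+q_{a-1}q_b-q_{a-1}q_{b-1}\le q_{2s-1}\le q_0q_{s-1}.$$
This means that $(ab-1)\eta\le q$. By symmetry, $(ab-1)\eta\le p$.

In $U^{2s}$, the space $R_i\cap R_{i+1}$ has codimension $n^{s-1}\delta$ in $R_i$. Hence $rn^s-sn^{s-1}\delta\le w_{2s}\le r^2$, that is, $pq\le s\eta$. It follows that $\lfloor s^2/4\rfloor-1\le s/\max(p,q)\le2s$, which is false for $s\ge9$.
\end{proof}

\section{Examples}

The following examples show how far the bounds and the hypotheses above can be improved. We use the criterion of \cite{B} for monomial algebras: such an algebra is $s$-Koszul if and only if, whenever a word of length at most $2s-1$ begins and ends with a relation, all its subwords of length $s$ are relations.

\subparagraph{Example 1, small $s$-th component.}
Let $n\ge2$ and fix a letter $x$. Take as relations all words of length $s$ that do not contain $x^2$. Two overlapping words without $x^2$ form a word without $x^2$, so the algebra is $s$-Koszul. It has $0<\dim\Lambda_s\le(s-1)n^{s-2}$. Let $d(n,s)$ be the least nonzero value of $\dim\Lambda_s$ over all connected $s$-Koszul algebras with $n$ generators. Then
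$$\frac{(s-1)n^s}{n^2+2n+s-1}\le d(n,s)\le\min\{n^s,(s-1)n^{s-2}\}.$$
The ratio of the two bounds is at most $2+2/n\le3$. It tends to $1$ when one of $n$, $s$ is fixed and the other tends to infinity. In particular, $d(n,s)\sim(s-1)n^{s-2}$ for fixed $s$. If $s-1<n^2/2$, then our algebra has more than $n^s/2$ relations. So the threshold in Corollary \ref{berger} has to grow like $n^2$.

\subparagraph{Example 2, many relations of large degree.}
We use the classical non-overlapping codes of Gilbert and Levenshtein (see \cite{Bl}). Let $n\ge2$, $k=\lceil\log_n(2s)\rceil$ and $s\ge k+2$. Take as relations the words $x^kyvy'$ of length $s$, where $y$ and $y'$ are letters different from $x$ and $v$ does not contain $x^k$. They have no proper overlaps, so the algebra is $s$-Koszul. At least half of all words $v$ are allowed, whence $r\ge(n-1)^2n^{s-k-2}/2\ge n^{s-1}/(16s)$. Thus, for fixed $n$, the bound $r\le(2+o(1))n^s/s$ of Theorem \ref{bound} has the correct order.

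\subparagraph{Example 3, the extra condition for $s=3$.}
Let ${\rm char}\,\kk\ne2$, let $U$ have the basis $x,y$, and let $E\subset U^2$ be spanned by $(x+y)x$ and $(x-y)y$. Since $E\cap U(x\pm y)=0$, we have $U^3=EU\oplus UE$. Let $R$ be spanned by the elements $(x+y)zx$ and $(x-y)zy$ with $z\in U$. Write $U^5$ as $U^3\ot U^2$ by separating the odd and the even positions. Then $R_0=EU\ot U^2$, $R_1=U^3\ot E$ and $R_2=UE\ot U^2$. So
$$R_0\cap(R_1+R_2)=EU\ot E=R_0\cap R_1.$$
The same argument applies to $E^\perp$. Hence both $\Lambda$ and $\Lambda^!$ satisfy the extra condition, and Proposition \ref{both} fails for $s=3$. We do not know whether it holds for $4\le s\le8$.

\subparagraph{Example 4, quadratic algebras and quivers.}
For $s=2$, the Koszul algebras $\kk\langle x,y\rangle/(x^2,y^2,xy)$ and $\kk[x,y]/(x^2,y^2)$ are not isomorphic, although both have the pair $(\kk[z]/(z^2),\kk^2)$. So Corollary \ref{pairK} needs $s\ge3$. Next, take the linear quiver with $s+1$ arrows, and impose as a relation one of its two paths of length $s$. This algebra and its dual are both $s$-Koszul. So Theorem \ref{dual} needs $\OO=\kk$.

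\begin{thebibliography}{99}
\bibitem{ADDNT} M. Asgharzadeh, M. DeBellevue, S. Dey, S. Nasseh, R. Takahashi, {\it Vector space summands of lower syzygies}, arXiv:2410.12227.
\bibitem{Ba} J. Backelin, {\it On the rates of growth of the homologies of Veronese subrings}, Lecture Notes in Math. 1183, Springer, 1986, 79--100.
\bibitem{B} R. Berger, {\it Koszulity for nonquadratic algebras}, J. Algebra 239 (2001), 705--734.
\bibitem{B2} R. Berger, {\it Gerasimov's theorem and $N$-Koszul algebras}, arXiv:0801.3383.
\bibitem{BDW} R. Berger, M. Dubois-Violette, M. Wambst, {\it Homogeneous algebras}, J. Algebra 261 (2003), 172--185.
\bibitem{Bl} S. R. Blackburn, {\it Non-overlapping codes}, IEEE Trans. Inform. Theory 61 (2015), 4890--4894.
\bibitem{C} A. Conca, {\it Koszul algebras and their syzygies}, arXiv:1310.2496.
\bibitem{GMMZ} E. L. Green, E. N. Marcos, R. Mart\'inez-Villa, P. Zhang, {\it $D$-Koszul algebras}, J. Pure Appl. Algebra 193 (2004), 141--162.
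\bibitem{K} A. Kabbaj, {\it On the existence of $N$-Koszul Artin--Schelter regular algebras}, arXiv:2612.29778.
\bibitem{MV} E. Marcos, Y. Volkov, {\it $s$-homogeneous algebras via $s$-homogeneous triples}, arXiv:1711.10664.
\bibitem{MV2} E. Marcos, Y. Volkov, {\it Homogeneous triples for homogeneous algebras with two relations}, arXiv:1812.05453.
\end{thebibliography}
\end{document}
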